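\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Optimal exponential moments in the Boltzmann equation]{Optimal
rates for the creation and propagation of exponential moments in the
Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constants in the exponential moment bounds for the
spatially homogeneous Boltzmann equation with kernel
$|v-v_*|^\beta b(\cos\theta)$, where $0<\beta<2$ and $b$ is only assumed
integrable. When the mass, the temperature and the integral of $b$ equal
one, the moment with weight
$\exp(\lambda\min\{t|v|^\beta,|v|^2/2\})$ is bounded for every
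$\lambda<1$, uniformly in time and in the initial datum. Both terms of
the minimum are optimal, and the statement can fail for $\beta=2$.
Moments with weight $\exp(a|v|^s)$, $s<2$, are propagated with no loss in
$a$, which is false for $s=2$. For $\beta\le1$ we also treat the critical
rate $\lambda=1$. For instance, for hard spheres in dimension three the
moment with weight $e^{t|v|}$ is finite at a time $t>0$ if and only if
the initial datum has a finite fourth moment.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper concerns the high-velocity tails of non-negative solutions
$f=f(t,v)$, $t\ge0$, $v\in\R^d$, $d\ge2$, of the Boltzmann equation
\begin{equation}\label{eq:boltz}
\partial_tf=Q(f,f):=\int_{\R^d\times\Sp}B\,(f'f'_*-ff_*)\dd v_*\dd\sigma,
\qquad f(0,\cdot)=f_0 .
\end{equation}
Here $f_*$, $f'$, $f'_*$ are the values of $f$ at $v_*$ and at
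\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
With $\theta\in[0,\pi]$ the angle between $v-v_*$ and $\sigma$, the
kernel is a hard potential with cut-off:
\begin{equation}\label{eq:B}
B=|v-v_*|^\beta b(\cos\theta),\qquad 0<\beta\le2,\qquad b\ge0,\qquad
\int_{\Sp}b(\cos\theta)\dd\sigma=1 .
\end{equation}
Our only requirement on the function $f_0\ge0$ is
\begin{equation}\label{eq:norm}
\int_{\R^d}f_0\dd v=1,\qquad\int_{\R^d}f_0\,v\dd v=0,\qquad
\int_{\R^d}f_0|v|^2\dd v=d ,
\end{equation}
so that the equilibrium is $M(v):=(2\pi)^{-d/2}e^{-|v|^2/2}$. These
normalizations fix the units. For mass $\rho$, mean velocity $u$,
temperature $T$ and a general integrable $b$, the quantities $t|v|^\beta$
and $|v|^2/2$ below become $\rho\|b\|_{L^1(\Sp)}t|v-u|^\beta$ and
$|v-u|^2/(2T)$.

By a \emph{solution} we mean the unique solution of \eqref{eq:boltz}
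which conserves mass, momentum and energy \cite{MW,LM1}, for a datum
satisfying \eqref{eq:norm}. We set $m_p(t):=\int f(t,v)|v|^p\dd v$ and
$\langle v\rangle:=(1+|v|^2)^{1/2}$, and $L^1_k$ is the space $L^1$ with
weight $\langle v\rangle^k$. All constants may depend on $d$, $\beta$ and
$b$. They depend on $f_0$ only through the parameters that we list.

\medskip

\noindent{\bf Main results.} Hard potentials create all polynomial
moments \cite{W,MW}. The theory of exponential moments starts with the
propagation of Gaussian moments, proved by Bobylev \cite{B97} and
developed in \cite{BGP,GPV}; creation of the order $\beta/2$ followed in
\cite{MM,M}. Alonso, Ca\~nizo, Gamba and Mouhot \cite{ACGM} proved under
\eqref{eq:B} that
\begin{equation}\label{eq:old}
\sup_{t\ge0}\int_{\R^d}f(t,v)\exp\big(a\min\{t,1\}|v|^\beta\big)\dd v\le C
\end{equation}
for some small $a>0$ (see also \cite{LM1}). They also showed that an
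initial moment with weight $e^{a_0|v|^s}$, $\beta\le s\le2$, gives a
uniform bound with weight $e^{a|v|^s}$ for some smaller $a$. Since then
the dependence of $a$ on the data has been made explicit \cite{AG}, and
the bounds have been extended to $L^p$ norms \cite{AGT} and to kernels
without cut-off \cite{TAGP,F}. The order $\beta$ and the linear growth
for small $t$ in \eqref{eq:old} cannot be improved
\cite[Remark 9]{ACGM}. However, in all the results known to us the
created rate is small and stops growing with time, and propagation allows
a loss in the constant.

We show that the rate in \eqref{eq:old} can be any number below the
constant in the collision frequency. Moreover the weight keeps growing
until it meets the Gaussian of the equilibrium.

\begin{thm}[Creation of exponential moments]\label{thm:creation}
Let $\beta\in(0,2)$. For every $\lambda\in(0,1)$ there is a constant
$C=C(\lambda)$ such that every solution satisfies
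\begin{equation}\label{eq:creation}
\int_{\R^d}f(t,v)\exp\Big(\lambda\min\Big\{t|v|^\beta,\frac{|v|^2}2\Big\}\Big)\dd v
\le C\qquad\text{for all }t\ge0 .
\end{equation}
For $\beta=2$ the same bound holds for $t\notin(t_-,t_+)$, where
$0<t_-<t_+<\infty$ depend on $\lambda$.
\end{thm}

Thus a Gaussian tail forms in the region $|v|\le(2t)^{1/(2-\beta)}$,
whatever the initial tail. The exponent in \eqref{eq:creation} is the
exact one in both regimes:

\begin{cor}[The largest possible tail]\label{cor:tail}
Let $\beta\in(0,2)$, and let $\Theta(t,R)$ be the supremum of
$\int_{|v|\ge R}f(t,v)\dd v$ over all solutions. For every $\tau>0$,
uniformly in $t\ge\tau$,
\[
-\log\Theta(t,R)\sim\min\{tR^\beta,R^2/2\}\qquad\text{as }R\to\infty .
\]
\end{cor}

Theorem \ref{thm:creation} is the case $a_0=0$ of the next result, in
which the initial decay is kept in full and the created decay is added to
it.

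\begin{thm}[Propagation without loss]\label{thm:prop}
Let $\beta\in(0,2]$, $s\in(0,2)$ and $a_0\ge0$, and let $f$ be a solution
with
\begin{equation}\label{eq:init}
\int_{\R^d}f_0(v)e^{a_0|v|^s}\dd v\le C_0 .
\end{equation}
Then $\sup_{t\ge0}\int f(t,v)e^{a_0|v|^s}\dd v\le C(s,a_0,C_0)$. Moreover,
for every $\lambda\in(0,1)$,
\begin{equation}\label{eq:prop}
\int_{\R^d}f(t,v)\exp\Big(\min\Big\{a_0|v|^s+\lambda t|v|^\beta,
\frac{\lambda|v|^2}2\Big\}\Big)\dd v\le C(\lambda,s,a_0,C_0).
\end{equation}
This holds for all $t\ge0$ if $\beta<2$. If $\beta=2$ it holds for
$t\notin(t_-,t_+)$, where $0<t_-<t_+<\infty$ depend on
$\lambda,s,a_0,C_0$.
\end{thm}

Proposition \ref{prop:counter} below shows that neither the restriction
$s<2$ nor the exceptional interval for $\beta=2$ can be removed.

The constant $\lambda=1$ is not allowed in front of $|v|^2/2$, as $f=M$
shows. In front of $t|v|^\beta$ the answer depends on the kernel and on
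the datum. For $r\ge1$ and $p>2$ define
\begin{gather*}
\gamma_r:=\int_{\Sp}\Big(\cos^{2r}\frac\theta2+\sin^{2r}\frac\theta2\Big)
b(\cos\theta)\dd\sigma,\\
F_p(z):=\sum_{n=0}^\infty c_n\frac{z^n}{n!},\qquad
c_n:=\prod_{k=0}^{n-1}\big(1-\gamma_{(p+k\beta)/2}\big).
\end{gather*}
We have $0<\gamma_r<1$ for $r>1$, and $\gamma_r\to0$ as $r\to\infty$.
Hence $F_p(z)=e^{z-o(z)}$ as $z\to\infty$. In the physical range
$\beta\le1$, this function describes exactly which exponential moment is
produced by an initial moment of order $p$.

\begin{thm}[The critical rate]\label{thm:critical}
Let $\beta\in(0,1]$, $p>2$ and $\tau>0$. There is $C=C(p,\tau)$ such that
every solution satisfies, with values in $[0,\infty]$,
\[
e^{-dt}m_p(0)\le\int_{\R^d}f(t,v)\,|v|^pF_p\big(t|v|^\beta\big)\dd v
\le C\,m_p(0)\qquad\text{for }0\le t\le\tau .
\]
\end{thm}

\begin{cor}[Hard spheres]\label{cor:hs}
Let $d=3$, $\beta=1$, $b=1/(4\pi)$ and $t>0$. If $k>-2$, the moment
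$\int f(t,v)\langle v\rangle^ke^{t|v|}\dd v$ is finite if and only if
$m_{k+4}(0)<\infty$. If $k<-2$, it is finite for every solution.
\end{cor}

From \cite{ACGM} we take the idea of closing one differential inequality
for a truncated exponential moment, with the gain term bounded by a small
multiple of a product of two such moments. The new point is that, for an
exponent $\psi$ which is concave in the energy $x=|v|^2$, the slower
particle of a colliding pair only carries the exponent
$\psi(2x)-\psi(x)$. For orders below $2$ this is at most a fixed fraction
of $\psi$. The inequality then becomes linear, and the optimal rate is
reached in finitely many steps. In the Gaussian regime there is no such
gain, and we use instead that $f(t)$ approaches $M$. This step relies on
compactness, so the constant in \eqref{eq:creation} is not explicit for
large times. We do not determine the critical weight for $\beta>1$, nor
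the best rate at intermediate times for $\beta=2$.

Section \ref{sec:povzner} contains the angular estimates, Section
\ref{sec:proofs} the proofs of the theorems, and Section \ref{sec:opt}
the examples showing optimality. The convergence to equilibrium that we
need is proved in the appendix.

\section{Two angular averaging lemmas}
\label{sec:povzner}

We first recall some known facts. Solutions belong to
$C([0,\infty);L^1_2)\cap C^1([0,\infty);L^1)$, and for $p>2$ and $t>0$
\begin{equation}\label{eq:poly}
m_p(t)\le C_p\big(1+t^{-(p-2)/\beta}\big),\qquad
m_p(t)\le\max\{m_p(0),C_p\};
\end{equation}
see \cite[Theorems 1.3 and 1.5]{LM1} and the proof of
\cite[Lemma 8]{ACGM}. Since $Q$ is a bounded bilinear map from
$L^1_{k+2}\times L^1_{k+2}$ to $L^1_k$, it follows that
$f\in C^1((0,\infty);L^1_k)$ for all $k$. For $\varphi$ of polynomial
growth and $t>0$, the symmetry in $(v,v_*)$ gives
\begin{equation}\label{eq:weak}
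\frac{\mathrm d}{\mathrm dt}\int f\varphi
=\iint_{|v_*|\le|v|}ff_*|v-v_*|^\beta
\int_{\Sp}(\varphi'+\varphi'_*)\,b\dd\sigma\dd v\dd v_*-\int\nu f\varphi ,
\end{equation}
where $\nu(t,v):=\int f_*|v-v_*|^\beta\dd v_*$. The collision frequency
$\nu$ satisfies
\begin{equation}\label{eq:nu}
|v|^\beta-d\le\nu(t,v)\le|v|^\beta+d .
\end{equation}
Indeed, Jensen's inequality gives $\nu\le(|v|^2+d)^{\beta/2}$, and also
$\nu\ge|v|^\beta$ if $\beta\ge1$. If $\beta<1$, then
$\nu\ge|v|^\beta-m_\beta$. In all cases $m_\beta\le d^{\beta/2}\le d$.

From now on $x,x_*,x',x'_*$ denote $|v|^2,|v_*|^2,|v'|^2,|v'_*|^2$, and
$S:=x+x_*=x'+x'_*$. We have
\begin{equation}\label{eq:xprime}
x'=\frac S2+\frac12|v-v_*|\,(v+v_*)\cdot\sigma,\qquad
|v-v_*|\,|v+v_*|\le S .
\end{equation}

Fix $q\in(0,1]$. Let $\mathcal C_q$ be the class of concave
non-decreasing functions $\psi:[0,\infty)\to[0,\infty)$ such that
$\psi(rx)\le r^q\psi(x)$ for $0\le r\le1$. This class is stable under
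sums and minima. For $\psi\in\mathcal C_q$ and an integer $N\ge1$ we put
\[
\psi^\flat(x):=\psi(2x)-\psi(x)\le\psi(x),\qquad
e_N(y):=\Big(1+\frac yN\Big)^N .
\]
On $[0,\infty)$ the functions $e_N$ increase to the exponential as
$N\to\infty$, and they satisfy $e_N'\le e_N$ and
$e_N(y+z)\le e_N(y)e_N(z)$. The first lemma is a version of the sharp
Povzner lemma of \cite{B97,BGP,GPV} for these weights.

\begin{lem}[Angular averaging for concave exponents]\label{lem:concave}
There is a function $\varepsilon(P)$, depending only on $d,b,q$ and
tending to $0$ as $P\to\infty$, with the following property. If
$\psi\in\mathcal C_q$, $N\ge P>0$, $w=e_N\circ\psi$ and $x_*\le x$, then
\[
\int_{\Sp}\big(w(x')+w(x'_*)\big)b\dd\sigma
\le2\big(\varepsilon(P)+\one_{\psi(x)\le P}\big)\,w(x)\,
e_N\big(\psi^\flat(x_*)\big).
\]
\end{lem}

\begin{proof}
Increments of a concave function decrease, so
$\psi(x+x_*)-\psi(x)\le\psi^\flat(x_*)$. Therefore
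$w(S)\le w(x)e_N(\psi^\flat(x_*))$. Since $x',x'_*\le S$, this settles
the case $\psi(x)\le P$.

Assume $\psi(x)>P$, so that $y:=\psi(S)>P$. For $0<\delta<1/2$ let
\[
\omega(\delta):=\sup_{k,n\in\Sp}\int_{|n\cdot\sigma|>1-2\delta}
b(k\cdot\sigma)\dd\sigma .
\]
As $b$ is integrable, $\omega(\delta)\to0$ when $\delta\to0$. By
\eqref{eq:xprime}, $\max\{x',x'_*\}\le(1-\delta)S$ outside a set of
$b\dd\sigma$-measure at most $\omega(\delta)$. Moreover
$\psi((1-\delta)S)\le(1-q\delta)y$, and
\[
\frac{e_N((1-q\delta)y)}{e_N(y)}=\Big(1-\frac{q\delta y}{N+y}\Big)^N
\le\exp\Big(-\frac{q\delta Ny}{N+y}\Big)\le e^{-q\delta P/2}.
\]
The lemma follows with
$\varepsilon(P):=\inf_\delta\big(\omega(\delta)+e^{-q\delta P/2}\big)$.
\end{proof}

At the critical rate we need the exact leading coefficient in the Povzner
inequality, with a remainder that can be summed. Related azimuthal
averages are computed in \cite{LM1,F}.

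\begin{lem}[Two-sided Povzner inequality]\label{lem:two}
For real $r\ge1$ and $x_*\le x$,
\[
0\le\int_{\Sp}\big((x')^r+(x'_*)^r\big)b\dd\sigma-\gamma_r(x^r+x_*^r)
\le9r\,x_*S^{r-1}.
\]
\end{lem}

\begin{proof}
Write $\sigma=k\cos\theta+n\sin\theta$, where $k$ is the direction of
$v-v_*$ and $n\perp k$ is a unit vector. Set $\vartheta=\theta/2$ and
$\xi=\frac12|v-v_*|(v+v_*)\cdot n$. Then \eqref{eq:xprime} reads
\begin{equation}\label{eq:azimuth}
x'=x\cos^2\vartheta+x_*\sin^2\vartheta+2\xi\sin\vartheta\cos\vartheta ,
\end{equation}
and $4\xi^2\le S^2-(x-x_*)^2=4xx_*$. Let $A$ be the mean of $(x')^r$ over
the two choices $\pm n$. By convexity, $A$ is a non-decreasing function
of $|\xi|$. Comparison with $\xi=0$ gives
$A\ge x^r\cos^{2r}\vartheta+x_*^r\sin^{2r}\vartheta$.

For the upper bound write $x=S\cos^2\alpha$ and $x_*=S\sin^2\alpha$ with
$\alpha\in[0,\pi/4]$, and let $h=|\cos|^{2r}$. Comparison with
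$|\xi|=\sqrt{xx_*}$ gives
\[
A\le\tfrac12S^r\big(h(\vartheta-\alpha)+h(\vartheta+\alpha)\big).
\]
Since $y^{r-1}(1-y)\le1/r$ on $[0,1]$, we have
$h''\le2r(2r-1)|\cos|^{2r-2}\sin^2\le4r$. Also
$\alpha^2\le\tan^2\alpha\le2x_*/S$. Hence
$A\le S^r\cos^{2r}\vartheta+4rx_*S^{r-1}$.

The same bounds hold for $x'_*$ with $\cos\vartheta$ and $\sin\vartheta$
exchanged. We add them, integrate against $b$, and use $\gamma_r\le1$ and
$S^r\le x^r+rx_*S^{r-1}$.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proofs}

Fix $\lambda\in(0,1)$ and $s\in(0,2)$, and let $q=\min\{s,\beta\}/2$. We
call a function $\psi(t,x)$ on $[t_0,\infty)\times[0,\infty)$
\emph{admissible} if $\psi(t,\cdot)\in\mathcal C_q$ for each $t$, and
$\psi(\cdot,x)$ is Lipschitz with
$0\le\partial_t\psi\le\lambda x^{\beta/2}$ for each $x$. With
$w=e_N(\psi(t,|v|^2))$ we define
\begin{align*}
E(t)&:=\int fw\dd v,& I(t)&:=\int fw|v|^\beta\dd v,\\
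E^\flat(t)&:=\int f\,e_N\big(\psi^\flat(t,|v|^2)\big)\dd v,&
J(t)&:=\int_{\psi(t,|v|^2)\le P}fw|v|^\beta\dd v .
\end{align*}
The weight $w$ grows polynomially, so these quantities are finite for
$t>0$. Note that $E^\flat\le E$ and $J\le de^P$. All our bounds on $E$
will be uniform in $N\ge P$. By monotone convergence they then hold for
$\int fe^\psi\dd v$.

\begin{lem}[Differential inequality]\label{lem:key}
If $\psi$ is admissible and $N\ge P$, then $E$ is locally Lipschitz on
$[t_0,\infty)\cap(0,\infty)$, and almost everywhere
\begin{equation}\label{eq:key}
E'\le-(1-\lambda)I+dE+8E^\flat\big(\varepsilon(P)I+J\big).
\end{equation}
\end{lem}

\begin{proof}
We have $0\le\partial_tw\le\lambda|v|^\beta w$. With \eqref{eq:poly} this
gives the Lipschitz property, and the time derivative of the weight
contributes at most $\lambda I$. By \eqref{eq:nu}, the loss term in
\eqref{eq:weak} contributes at most $-I+dE$. In the gain term we use
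$|v-v_*|^\beta\le4|v|^\beta$ and Lemma \ref{lem:concave}.
\end{proof}

We begin with exponents that stop growing at a time $\tau$.

\begin{prop}\label{prop:finite}
Assume \eqref{eq:init}. There is $\tau_*=\tau_*(\lambda,s)\in(0,1]$ such
that
\[
\sup_{t\ge0}\int f(t,v)\exp\big(a_0|v|^s+\lambda\min\{t,\tau\}|v|^\beta\big)\dd v
\le C(\lambda,s,a_0,C_0,\tau)
\]
for every $\tau>0$ if $\beta<2$, and for $0<\tau\le\tau_*$ if $\beta=2$.
\end{prop}

\begin{proof}
Put $\kappa_r:=2^{r/2}-1$, so that $0<\kappa_r<1$ for $0<r<2$ and
$\kappa_2=1$. The functions
\[
\psi_j(t,x):=\kappa_s^ja_0x^{s/2}+\kappa_\beta^j\lambda\min\{t,\tau\}x^{\beta/2},
\qquad j=0,1,2,\dots,
\]
are admissible with $t_0=0$, and
\[
\psi_j^\flat=\psi_{j+1},\qquad\psi_j\le A_j(1+x),\qquad
A_j:=\kappa_s^ja_0+\kappa_\beta^j\tau .
\]
For each of them $E$ is continuous at $t=0$. If $a_0>0$, this holds
because all polynomial moments are bounded up to $t=0$. If $a_0=0$, then
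for $t\le\tau$ the difference $E-1$ is a linear combination of the terms
$t^km_{k\beta}(t)$, $1\le k\le N$, which tend to zero by \eqref{eq:poly}.

\smallskip

\emph{Step 1: large $j$.} Choose $P$ and then $R$ such that
\[
32\,\varepsilon(P)\le\frac{1-\lambda}2,\qquad
\frac{1-\lambda}2R^\beta(3-e)>4d+32de^P ,
\]
and set $\tau_*:=\frac12(1+R^2)^{-1}$. By the assumption on $\tau$ we can
fix $j$ so large that $A_j\le2\tau_*$ and $C_0^{\kappa_s^j}\le3$. Take
$\psi=\psi_j$. Jensen's inequality gives $E(0)\le3$. Since $\psi\le1$ for
$|v|\le R$, we have $I\ge R^\beta(E-e)$. At almost every time when
$3\le E\le4$, \eqref{eq:key} therefore yields
\[
E'\le-\frac{1-\lambda}2R^\beta(3-e)+4d+32de^P<0 .
\]
Hence $E\le3$ at all times, and $\sup_t\int fe^{\psi_j}\dd v\le3$.

\smallskip

\emph{Step 2: from $i+1$ to $i$.} Suppose that
$\sup_t\int fe^{\psi_{i+1}}\dd v\le K$, and take $\psi=\psi_i$. Then
$E^\flat\le K$. Choose new constants $P$ and $R$ with
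$8K\varepsilon(P)\le\frac{1-\lambda}2$ and
$\frac{1-\lambda}2R^\beta=d+1$. Since
$I\ge R^\beta(E-e^{A_i(1+R^2)})$, \eqref{eq:key} gives
\[
E'\le-E+K',\qquad K':=(d+1)e^{A_i(1+R^2)}+8Kde^P .
\]
Thus $\sup_t\int fe^{\psi_i}\dd v\le\max\{C_0,K'\}$. After $j$ such steps
we reach $\psi_0$, which is the exponent of the statement.
\end{proof}

For large times we use the following fact, which is proved in the
appendix.

\begin{prop}[Uniform relaxation]\label{prop:relax}
Under \eqref{eq:B}, $\|f(t)-M\|_{L^1}\to0$ as $t\to\infty$, uniformly
over all solutions.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:creation} and \ref{thm:prop}]
Theorem \ref{thm:creation} follows from Theorem \ref{thm:prop} with
$a_0=0$ and $s=C_0=1$. Proposition \ref{prop:finite} gives the first
assertion of Theorem \ref{thm:prop}. It also gives \eqref{eq:prop} on
every bounded time interval if $\beta<2$, and on $[0,\tau_*]$ if
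$\beta=2$. It remains to prove \eqref{eq:prop} for large $t$.

By Proposition \ref{prop:finite} with $\tau=\tau_*$, there are
$\eta,C_1>0$ such that
\begin{equation}\label{eq:start}
\int f(t,v)\exp\big(a_0|v|^s+2\eta|v|^\beta\big)\dd v\le C_1
\qquad\text{for }t\ge1 .
\end{equation}
Let
\[
K:=1+\int M(v)(1+|v|^\beta)e^{\lambda|v|^2/2}\dd v<\infty .
\]
Choose first $P$ with $24K\varepsilon(P)\le\frac{1-\lambda}2$, and then
$R$ with
\[
\min\Big\{\eta R^\beta,\frac{\lambda R^2}2\Big\}>P,\qquad
C_1e^{-\eta R^\beta}\le K,\qquad\frac{1-\lambda}2R^\beta>3d+24K .
\]
By Proposition \ref{prop:relax} there is $t_0\ge1$, the same for all
solutions, such that
\begin{equation}\label{eq:core}
\int_{|v|\le R}f(t,v)(1+|v|^\beta)e^{\lambda|v|^2/2}\dd v\le K
\qquad\text{for }t\ge t_0 .
\end{equation}
For $t\ge t_0$ consider the admissible function
\[
\psi(t,x):=\min\Big\{a_0x^{s/2}+\big(\eta+\lambda(t-t_0)\big)x^{\beta/2},\
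\frac{\lambda x}2\Big\}.
\]
It exceeds $P$ when $|v|>R$. So \eqref{eq:core} gives $J\le K$ and
$I\ge R^\beta(E-K)$. By \eqref{eq:start} and \eqref{eq:core},
$E(t_0)\le K+C_1e^{-\eta R^\beta}\le2K$. At almost every time when
$2K\le E\le3K$, \eqref{eq:key} yields
\[
E'\le-\frac{1-\lambda}2R^\beta K+3dK+24K^2<0 .
\]
We conclude that $\int fe^\psi\dd v\le2K$ for all $t\ge t_0$.

Finally, apply this bound with $\lambda_1=(1+\lambda)/2$ in place of
$\lambda$, and with the corresponding $t_0$. We have
$\lambda_1(t-t_0)\ge\lambda t$ for
$t\ge t_+:=\lambda_1t_0/(\lambda_1-\lambda)$, so \eqref{eq:prop} holds
for these $t$.
\end{proof}

The weight in Theorem \ref{thm:critical} is suggested by neglecting the
velocity of the slower particle. A collision then splits the energy $x$
into $x\cos^2(\theta/2)$ and $x\sin^2(\theta/2)$ at rate $x^{\beta/2}$.
This is a fragmentation model of the type studied in \cite{ZM}, and
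$x^{p/2}F_p(tx^{\beta/2})$ solves its dual equation. Lemma \ref{lem:two}
controls the error.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
By \eqref{eq:weak}, \eqref{eq:nu} and Lemma \ref{lem:two}, for $r>1$ and
$t>0$,
\begin{equation}\label{eq:mom}
-d\,m_{2r}\le m_{2r}'+(1-\gamma_r)m_{2r+\beta}
\le d\,m_{2r}+9\iint_{x_*\le x}ff_*|v-v_*|^\beta x_*\,rS^{r-1}.
\end{equation}
Fix $t_0\in(0,\tau)$. For $t\in[t_0,\tau]$ put $u=t-t_0$,
$W(x)=x^{p/2}F_p(ux^{\beta/2})$ and
\[
Z(t):=\int f(t,v)W(|v|^2)\dd v=\sum_{n\ge0}c_n\frac{u^n}{n!}m_{p+n\beta}(t).
\]
Proposition \ref{prop:finite} with $a_0=0$ and $\lambda=1-t_0/(2\tau)$
shows that $\int f\langle v\rangle^ke^{u|v|^\beta}\dd v$ is bounded on
$[t_0,\tau]$ for every $k$. In particular $Z$ is bounded there.

We multiply \eqref{eq:mom}, for $2r=p+n\beta$, by $c_nu^n/n!$ and sum
over $n$. The double integrals add up to
\[
\mathcal R:=\iint_{x_*\le x}ff_*|v-v_*|^\beta x_*W'(S)\dd v\dd v_* .
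\]
The sequence $c_n$ decreases, so $F_p'\le F_p$. For $x_*\le x$ we have
$S^{\beta/2}-x^{\beta/2}\le\kappa_\beta x_*^{\beta/2}$. These two facts give
\[
SW'(S)\le\frac p2\big(1+uS^{\beta/2}\big)W(S),\qquad
W(S)\le2^{p/2}W(x)\exp\big(\kappa_\beta ux_*^{\beta/2}\big).
\]
Moreover $|v-v_*|^\beta\le2S^{\beta/2}$. Since $\beta\le1$ and $S\ge x_*$,
\[
x_*S^{\beta/2-1}\big(1+uS^{\beta/2}\big)\le x_*^{\beta/2}\big(1+ux_*^{\beta/2}\big).
\]
Using $u\le t$ and the Cauchy--Schwarz inequality in $v_*$, we obtain
\[
\mathcal R\le CZ\,m_{2\beta}^{1/2}
\Big(\int f\,(1+t|v|^\beta)^2e^{2\kappa_\beta t|v|^\beta}\dd v\Big)^{1/2}
\le C(p,\tau)Z .
\]
The last step uses $m_{2\beta}\le d$, the bound
$2\kappa_\beta\le2(\sqrt2-1)<1$, and Proposition \ref{prop:finite}. The
constant does not depend on $t_0$.

These bounds show that the absolute values of the derivatives of the
terms of $Z$ have a bounded sum on $[t_0,\tau]$. Thus $Z$ is Lipschitz
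and can be differentiated term by term almost everywhere. Since
$c_{n+1}=(1-\gamma_{(p+n\beta)/2})c_n$, the derivatives of the factors
$u^n$ cancel the terms $(1-\gamma_r)m_{2r+\beta}$. We are left with
$-dZ\le Z'\le dZ+9\mathcal R$, and therefore
\[
e^{-dt}m_p(t_0)\le\int f(t,v)|v|^pF_p\big((t-t_0)|v|^\beta\big)\dd v
\le Cm_p(t_0).
\]
Now let $t_0\to0$. The middle term converges monotonically. On the left,
$\liminf m_p(t_0)\ge m_p(0)$ because $f(t_0)\to f_0$ in $L^1$. On the
right, $m_p(t_0)\le Cm_p(0)$ by \eqref{eq:poly}, because $m_p(0)\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hs}]
Here $\cos^2(\theta/2)$ is uniformly distributed on $[0,1]$ under
$b\dd\sigma$. So $\gamma_r=2/(r+1)$, and
\[
c_n=\prod_{j=0}^{n-1}\frac{p+j-2}{p+j+2}
=\frac{(p-2)(p-1)p(p+1)}{(p+n-2)(p+n-1)(p+n)(p+n+1)} .
\]
This is comparable to $n!/(n+4)!$, so $F_p(z)$ is comparable to
$(1+z)^{-4}e^z$ on $[0,\infty)$. The case $k>-2$ is now Theorem
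\ref{thm:critical} with $p=k+4$. Next, for $R\ge\max\{1,2/t\}$, apply the
theorem with $p=4$ to the solution started at time $1/R$. By
\eqref{eq:poly},
\[
\int_{R\le|v|\le2R}f(t,v)e^{t|v|}\dd v\le C(t)\,m_4(1/R)\le C'(t)R^2 .
\]
A sum over dyadic $R$ gives the case $k<-2$.
\end{proof}

\section{Optimality}
\label{sec:opt}

As in \cite[Remark 9]{ACGM}, a lower bound is obtained by dropping the
gain term. By \eqref{eq:nu},
\begin{equation}\label{eq:lower}
f(t,v)\ge f_0(v)e^{-t(|v|^\beta+d)} .
\end{equation}
Hence, if $f_0$ has a power-law tail,
$\int f(t,v)e^{\lambda t|v|^\beta}\dd v=\infty$ for all $\lambda>1$ and
$t>0$.

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Theorem \ref{thm:creation} gives
$-\log\Theta\ge\lambda\min\{tR^\beta,R^2/2\}-\log C(\lambda)$ for every
$\lambda<1$, and the minimum tends to infinity uniformly in $t\ge\tau$.
Conversely, the solution $f=M$ gives $-\log\Theta\le(1+o(1))R^2/2$. Also,
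for $R\ge1$, a mass $(R+1)^{-2}$ spread over the shell $R\le|v|\le R+1$
has second moment at most $1<d$. It can therefore be completed to a datum
satisfying \eqref{eq:norm}. By \eqref{eq:lower},
\[
-\log\Theta\le2\log(R+1)+t\big((R+1)^\beta+d\big)=(1+o(1))\,tR^\beta ,
\]
uniformly in $t\ge\tau$.
\end{proof}

We turn to the two Gaussian endpoints. The first example is a solution of
the exactly solvable model of Ernst and Hendriks \cite{EH}. The second
adapts the doubling argument used for Maxwellian lower bounds in
\cite{PW}.

\begin{prop}[Failure for $\beta=2$ and for $s=2$]\label{prop:counter}
\leavevmode
\begin{itemize}
\item[(i)] Let $d=2$, $\beta=2$ and $b=\frac14|\sin\theta|$. If $t>0$ and
$a>\frac12(1-e^{-2t})$, then $\int f(t,v)e^{a|v|^2}\dd v$ is not bounded
over the set of solutions. In particular, for every $t>0$,
\eqref{eq:creation} fails when $\lambda$ is close enough to $1$.
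\item[(ii)] Let $\beta\in(0,2]$ and $\inf b>0$. For every $a>0$ there is
a solution with bounded, compactly supported datum such that
$\int f(t,v)e^{a|v|^2}\dd v=\infty$ for some $t>0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For a radial distribution, the angle $\phi$ between $v$ and $v_*$ is
uniformly distributed given $x$ and $x_*$. We have
$|v-v_*|^2=S-2\sqrt{xx_*}\cos\phi$, and \eqref{eq:azimuth} becomes
\[
2x'-S=(x-x_*)\cos\theta\pm2\sqrt{xx_*}\sin\theta\sin\phi .
\]
By the symmetry $\phi\mapsto\pi-\phi$, the rate $|v-v_*|^2$ may be
replaced by $S$. Under the normalized measure
$\sin\theta\dd\theta\dd\phi$, the right-hand side is the scalar product
of a vector of length $S$ with a uniform point of $\mathbb S^2$. So $x'$
is uniform on $[0,S]$. For radial measures, \eqref{eq:boltz} is thus
equivalent to the following equation for the law $\Phi$ of $|v|^2$:
\[
\partial_t\Phi+(x+2)\Phi=(\Phi*\Phi)\big((x,\infty)\big)\dd x .
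\]
Let $\zeta=1-e^{-2t}$ and
$\Phi=(1-\zeta)\delta_0+\frac12\zeta^2e^{-\zeta x/2}\dd x$. For $t>0$ this
measure has mass $1$ and mean $2$, and both sides of the equation equal
$(2\zeta-\zeta^2+\frac12\zeta^3x)e^{-\zeta x/2}\dd x$. Started at any
$t_0>0$, it defines a conservative measure solution. By
\cite[Theorem 1.5(f)]{LM1}, such a solution is at all times the weak
limit of $L^1$ solutions with the same mass, momentum and energy. A
uniform bound at time $t$ would therefore imply
$\int e^{ax}\Phi(t+t_0,\mathrm dx)<\infty$, which is false for small
$t_0$. The last assertion follows from $1-e^{-2t}<\min\{2t,1\}$.

(ii) Let $X\ge2$. The constants $c,c',C>0$ below do not depend on $X$ or
$n$. Set
\[
\delta_n=2^{-n-2},\qquad y_0=X,\qquad y_{n+1}=2(1-\delta_n)y_n,\qquad
\Omega_n=\{y_n\le|v|^2\le2^{n+1}X\},
\]
so that $y_n\ge2^{n-1}X$. Take a radial, bounded, compactly supported
$f_0$ satisfying \eqref{eq:norm}, with mass at least $1/(2X)$ in
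$\Omega_0$. By uniqueness $f(t)$ is radial.

Suppose that $v,v_*\in\Omega_n$, that
$|v\cdot v_*|\le\delta_n|v||v_*|$, and that
$(v+v_*)\cdot\sigma\ge(1-\delta_n)|v+v_*|$. Then
$|v\pm v_*|^2\ge(1-\delta_n)S\ge1$, and \eqref{eq:xprime} gives
$(1-\delta_n)S\le x'\le S$. Hence $v'\in\Omega_{n+1}$. The two angular
conditions hold on a set of directions of measure at least
$c\delta_n^{(d+1)/2}$. So $u_n(t):=\int_{\Omega_n}f\dd v$ satisfies
\[
u_{n+1}'+C2^nXu_{n+1}\ge c\,\delta_n^{(d+1)/2}u_n^2 .
\]
Let $U_n$ be the minimum of $u_n$ on $[(1-2^{-n})/X,1/X]$. Integrating
from the left end of this interval gives $U_{n+1}\ge c^{n+1}U_n^2/X$,
with a smaller $c\in(0,1)$. Thus $V_n:=c^{n+2}U_n/X$ satisfies
$V_{n+1}\ge V_n^2$, and $V_0\ge c'X^{-2}$ by \eqref{eq:lower}. It follows
that, for all $n$,
\[
\int f(1/X,v)e^{a|v|^2}\dd v\ge V_ne^{ay_n}\ge\big(c'X^{-2}e^{aX/2}\big)^{2^n}.
\]
For $X$ large the right-hand side tends to infinity with $n$.
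\end{proof}

\appendix

\section{Uniform relaxation to equilibrium}

We prove Proposition \ref{prop:relax}. It is known, with an exponential
rate, when $d\ge3$, $\beta\le d-2$ and $b$ is bounded above and below
\cite{LM2}, which covers hard spheres. Convergence for data of finite
entropy and integrable $b$ bounded below is proved in \cite{AGT}. To
dispense with these hypotheses we combine the regularizing effect of
iterated collisions, an idea from \cite{MW,Ab,LM2}, with a truncated
entropy.

We shift time by one unit. By \eqref{eq:poly}, every moment is then
bounded for $t\ge0$, uniformly over solutions. H\"older's inequality gives
\[
d\le\int f_*|v-v_*|^2\dd v_*\le\nu^{\frac2{4-\beta}}
\Big(\int f_*|v-v_*|^4\dd v_*\Big)^{\frac{2-\beta}{4-\beta}} .
\]
Using this for $|v|^\beta\le d+1$ and \eqref{eq:nu} elsewhere, we find a
constant $\mu>0$ such that $\nu\ge2\mu$. Replacing $b(z)$ by
$(b(z)+b(-z))\one_{z\ge0}$ does not change $Q(f,f)$, so we also assume
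that $\theta\le\pi/2$ on the support of $b$.

\begin{lem}[Decay of concentrations]\label{lem:conc}
There are $C>0$ and $\alpha\in(0,1)$ such that
\[
\int(f(t,v)-L)_+\dd v\le C\big(e^{-\mu t}+L^{-\alpha}\big)
\qquad\text{for all }t\ge0,\ L\ge1 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the Duhamel operators.} For a kernel $0\le\tilde B\le B$
define positive linear operators by
\begin{align*}
\int\varphi\,\Gamma_{\tilde B}(t)g\dd v
&:=\iiint\tilde B\,\varphi(v')g(v)f(t,v_*)\dd\sigma\dd v\dd v_*,\\
(T_{\tilde B}g)(t)&:=\int_0^te^{-\int_r^t\nu}\,\Gamma_{\tilde B}(r)g(r)\dd r .
\end{align*}
With $T:=T_B$ and $h:=f(0)e^{-\int_0^t\nu}$, we have $f=h+Tf$.

Let $\omega$ be the unit vector bisecting $v-v_*$ and $\sigma$. Then
\begin{equation}\label{eq:omega}
v'=v_*+\varrho\,\omega,\qquad
\varrho=(v-v_*)\cdot\omega=|v-v_*|\cos\frac\theta2,\qquad
\mathrm d\sigma=2^{d-1}\cos^{d-2}\frac\theta2\dd\omega .
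\end{equation}
Polar coordinates around $v_*$ give, as in the cancellation lemma of
\cite{ADVW},
\[
\Gamma_B1=\nu\int_{\Sp}\frac{b\dd\sigma}{\cos^{d+\beta}(\theta/2)}\le\Lambda\nu,
\qquad\Lambda:=2^{(d+\beta)/2}.
\]
Hence $T1\le\Lambda$. For $g=g(t,v)\ge0$ put
\[
\mathcal N_t(g):=2\|g(t)\|_{L^1}+\int_0^te^{-\mu(t-r)}\|\nu(r)g(r)\|_{L^1}\dd r .
\]
Since $\nu\ge2\mu$, the function $u=T_{\tilde B}g$ satisfies
$\partial_tu+\mu u+\frac12\nu u\le\Gamma_{\tilde B}g$. Integrating in
time and velocity, we see that
\begin{equation}\label{eq:N}
\iint\tilde Bf_*\dd\sigma\dd v_*\le\epsilon\nu\ \text{ everywhere}
\quad\Longrightarrow\quad
\mathcal N_t(T_{\tilde B}g)\le2\epsilon\,\mathcal N_t(g).
\end{equation}
In the same way $\mathcal N_t(h)\le2e^{-\mu t}$. Also
$\mathcal N_t(f)\le C$.

Let $B_1:=B\one_{|v-v_*|\ge\delta}\one_{b\le1/\delta}$, where $\delta>0$
is fixed so that
\[
\frac{\delta^\beta}{2\mu}+\int_{b>1/\delta}b\dd\sigma\le\frac1{16}.
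\]
Set $T_1:=T_{B_1}$, $T_2:=T_{B-B_1}$, $U:=TT_2+T_2T_1=T^2-T_1^2$ and
$G:=T_1^2f\le f$. We apply \eqref{eq:N} with $\epsilon=1$ to $T$ and
$T_1$, and with $\epsilon=1/16$ to $T_2$. This gives
\begin{equation}\label{eq:U}
f=h+Th+G+Uf,\qquad\mathcal N_t(Ug)\le\tfrac12\mathcal N_t(g),\qquad
U1\le\Lambda^2 .
\end{equation}

\emph{Step 2: two collisions.} We claim that, for every Borel set $A$,
\begin{equation}\label{eq:G}
\int_AG(t,v)\dd v\le C|A|^{1/2}.
\end{equation}
Let a particle $v$ collide with $v_1$, with parameter $\sigma_1$, and
leave with velocity $v'$. Let it then collide with $v_2$, with parameter
$\sigma_2$, and leave with velocity $v''$. In $T_1^2f$ the product of the
two kernels is at most $C(1+|v|+|v_1|+|v_2|)^4$, and the two time
integrations contribute at most $(2\mu)^{-2}$. So it suffices to fix
$v,v_1,v_2$ with $|v-v_1|\ge\delta$, and to bound by $C|A|^{1/2}$ the
measure of the set of $(\sigma_1,\sigma_2)$ for which
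\[
v''\in A,\qquad|v'-v_2|\ge\delta,\qquad(v'-v_2)\cdot\sigma_2\ge0 .
\]
By \eqref{eq:omega} for the second collision, this measure is at most
\[
2^{d-1}\iint\one_{(v'-v_2)\cdot\omega\in A_\omega}\dd\sigma_1\dd\omega,\qquad
A_\omega:=\{\varrho\ge\delta/\sqrt2:\ v_2+\varrho\omega\in A\}.
\]
For fixed $\omega$, the quantity $(v'-v_2)\cdot\omega$ is an affine
function of $z=\sigma_1\cdot\omega$ with slope at least $\delta/2$. The
image of $\mathrm d\sigma_1$ under $z$ has density at most
$C(1-z^2)^{-1/2}$. So the integral in $\sigma_1$ is at most
$C|A_\omega|^{1/2}$. In polar coordinates
$\int|A_\omega|\dd\omega\le C|A|$, and the Cauchy--Schwarz inequality
gives \eqref{eq:G}.

\smallskip

\emph{Step 3: iteration.} For $n\ge1$ let $G_n:=G\one_{G>16^n}$. The set
$\{G(t)>16^n\}$ has measure at most $16^{-n}$, so
$\|G_n(t)\|_{L^1}\le C4^{-n}$ by \eqref{eq:G}. Since $G_n\le f$, the
Cauchy--Schwarz inequality gives $\|\nu G_n\|_{L^1}\le C2^{-n}$ at all
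times. Hence $\mathcal N_t(G_n)\le C2^{-n}$. Iterating \eqref{eq:U},
\[
f=\sum_{k<n}U^k(G-G_n)+\Big[\sum_{k<n}U^k(h+Th+G_n)+U^nf\Big].
\]
The first sum is pointwise at most
$n16^n\Lambda^{2n}\le(32\Lambda^2)^n$. The bracket has $L^1$ norm at most
$C(e^{-\mu t}+2^{-n})$ at time $t$. The lemma follows with
$\alpha=\log2/\log(32\Lambda^2)$.
\end{proof}

We denote the relative entropy and its production by
\begin{align*}
H(g)&:=\int\Big(g\log\frac gM-g+M\Big)\dd v,\\
D(g)&:=\frac14\iiint B\,(g'g'_*-gg_*)\log\frac{g'g'_*}{gg_*}\dd\sigma\dd v\dd v_* .
\end{align*}
The next lemma follows the compactness method of Lions \cite{L}; see
\cite{WL} for a similar statement and for recent quantitative results.

\begin{lem}[Vanishing entropy production]\label{lem:compact}
Let $g_n>0$ be bounded in $L^p$ for some $p>1$ and in every $L^1_k$.
Assume that $\int g_n(1,v,|v|^2)\dd v\to(1,0,d)$ and $D(g_n)\to0$. Then
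$H(g_n)\to0$.
\end{lem}

\begin{proof}
Put $\Delta_n=|g_n'g_{n*}'-g_ng_{n*}|$. From
$(y-z)^2\le(y+z)(y-z)\log(y/z)$ and the Cauchy--Schwarz inequality,
$\iiint B\Delta_n\to0$. By the $L^p$ bound, the region $|v-v_*|\le r$
contributes at most $Cr^{d(1-1/p)}$ to $\iiint b\Delta_n$. Hence
$\iiint\tilde b\Delta_n\to0$, where $\tilde b$ is $\min\{b,1\}$
normalized to have integral one. If $\tilde Q^+$ is the gain operator
with kernel $\tilde b(\cos\theta)$, it follows that
$\tilde Q^+(g_n,g_n)-g_n\to0$ in $L^1$.

For a bounded angular kernel, \cite[Theorem 2.1]{BD} gives
\[
\|\tilde Q^+(g,g)\|_{\dot H^{(d-1)/2}}\le C\|\langle v\rangle^2g\|_{L^2}^2 .
\]
Apply this to $g_n^R:=\min\{g_n,R\}\one_{|v|\le R}$. For fixed $R$ the
functions $\tilde Q^+(g_n^R,g_n^R)$ are bounded in $L^1$ and supported in
a fixed ball, so they form a relatively compact set in $L^1$. As
$R\to\infty$, $g_n^R\to g_n$ in $L^1$ uniformly in $n$, and $\tilde Q^+$
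is a bounded bilinear map on $L^1$. Therefore $(g_n)$ is relatively
compact in $L^1$.

Any limit $g$ satisfies \eqref{eq:norm} and
$\iiint\tilde b\,|g'g'_*-gg_*|=0$. For almost all $V\in\R^d$ and $r>0$,
the integrable function $k\mapsto g(V+rk)g(V-rk)$ on $\Sp$ is thus fixed
by convolution with $\tilde b$. By the Funk--Hecke formula, this
convolution multiplies spherical harmonics of degree $j\ge1$ by
$\int\tilde b\,P_j(\cos\theta)\dd\sigma$, where $P_j$ is the zonal
polynomial with $P_j(1)=1$. This number is less than $1$, since $P_j<1$
almost everywhere. So the function is constant, which means that
$g'g'_*=gg_*$ for almost all $(v,v_*,\sigma)$. By the classical
characterization of equilibria \cite{V}, $g$ is a Maxwellian, and hence
$g=M$. Thus $g_n\to M$ in $L^1$. The bounds in $L^p$ and $L^1_k$ make
$g_n\log(g_n/M)$ uniformly integrable and tight, so $H(g_n)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relax}]
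Take any solutions $f_n$ and times $t_n\to\infty$. We must show that
$f_n(t_n)\to M$ in $L^1$. We drop the index from $f_n$, work on the
interval $[t_n/2,t_n]$ with $t_n\ge1$, and set
\[
L:=e^{\mu t_n/(2\alpha)},\qquad
\pi(v,y):=\min\big\{\max\{y,M(v)/L\},L\big\},\qquad g:=\pi(v,f).
\]
Since $g\le f+M$, all moments of $g$ are bounded. On our interval
$e^{-\mu t}\le L^{-\alpha}$, and $g\le L$. So Lemma \ref{lem:conc} gives
$\int(g-\ell)_+\dd v\le C\ell^{-\alpha}$ for all $\ell\ge1$. Hence $g$ is
bounded in $L^{1+\alpha/2}$, and $0\le H(g)\le C$. From
$|f-g|\le(f-L)_++M/L$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:fg}
\|f-g\|_{L^1_4}\le CL^{-\alpha/2}=Ce^{-\mu t_n/4}.
\end{equation}
Moreover $|\log(g/M)|\le Ct_n\langle v\rangle^2$.

Define the truncated entropy
\[
\mathcal H(t):=\int_{\R^d}\int_{M(v)}^{f(t,v)}\log\frac{\pi(v,y)}{M(v)}\dd y\dd v
=H(g)+\int(f-g)\log\frac gM\dd v .
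\]
It is absolutely continuous, with
\[
\mathcal H'=\int Q(f,f)\log\frac gM\dd v
=-D(g)+\int\big(Q(f,f)-Q(g,g)\big)\log\frac gM\dd v .
\]
We have $\|Q(f,f)-Q(g,g)\|_{L^1_2}\le C\|f-g\|_{L^1_4}$. So, by
\eqref{eq:fg},
\[
|\mathcal H-H(g)|+|\mathcal H'+D(g)|\le\epsilon_n:=Ct_ne^{-\mu t_n/4}.
\]
Integrating over $[t_n/2,t_n]$, we find times $r_n$ in this interval such
that $D(g(r_n))\le C/t_n$. Lemma \ref{lem:compact} gives
$H(g(r_n))\to0$, and then
\[
H(g(t_n))\le H(g(r_n))+(2+t_n)\epsilon_n\to0 .
\]
Since $H(g)\ge\int(\sqrt g-\sqrt M)^2\dd v$, it follows that
$g(t_n)\to M$ in $L^1$. By \eqref{eq:fg}, the same holds for $f_n(t_n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} F. Abrahamsson, \emph{Strong $L^1$ convergence to
equilibrium without entropy conditions for the Boltzmann equation}, Comm.
Partial Differential Equations 24 (1999), 1501--1535.

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg,
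\emph{Entropy dissipation and long-range interactions}, Arch. Ration.
Mech. Anal. 152 (2000), 327--355.

\bibitem{ACGM} R. Alonso, J. A. Ca\~nizo, I. M. Gamba and C. Mouhot,
\emph{A new approach to the creation and propagation of exponential
moments in the Boltzmann equation}, Comm. Partial Differential Equations
38 (2013), 155--169; arXiv:1203.2364.

\bibitem{AG} R. Alonso and I. M. Gamba, \emph{The Boltzmann equation for
hard potentials with integrable angular transition: coerciveness,
exponential tails rates, and Lebesgue integrability}, arXiv:2211.09188.

\bibitem{AGT} R. Alonso, I. M. Gamba and M. Taskovi\'c,
\emph{Exponentially-tailed regularity and decay rate to equilibrium for
the Boltzmann equation}, arXiv:1711.06596.

\bibitem{B97} A. V. Bobylev, \emph{Moment inequalities for the Boltzmann
equation and applications to spatially homogeneous problems}, J. Stat.
Phys. 88 (1997), 1183--1214.

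\bibitem{BGP} A. V. Bobylev, I. M. Gamba and V. Panferov, \emph{Moment
inequalities and high-energy tails for Boltzmann equations with inelastic
interactions}, J. Stat. Phys. 116 (2004), 1651--1682.

\bibitem{BD} F. Bouchut and L. Desvillettes, \emph{A proof of the
smoothing properties of the positive part of Boltzmann's kernel}, Rev.
Mat. Iberoam. 14 (1998), 47--61.

\bibitem{EH} M. H. Ernst and E. M. Hendriks, \emph{An exactly solvable
non-linear Boltzmann equation}, Phys. Lett. A 70 (1979), 183--185.

\bibitem{F} N. Fournier, \emph{On exponential moments of the homogeneous
Boltzmann equation for hard potentials without cutoff}, Comm. Math. Phys.
387 (2021), 973--994.

\bibitem{GPV} I. M. Gamba, V. Panferov and C. Villani, \emph{Upper
Maxwellian bounds for the spatially homogeneous Boltzmann equation},
Arch. Ration. Mech. Anal. 194 (2009), 253--282.

\bibitem{L} P.-L. Lions, \emph{Compactness in Boltzmann's equation via
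Fourier integral operators and applications I, II}, J. Math. Kyoto Univ.
34 (1994), 391--427, 429--461.

\bibitem{LM1} X. Lu and C. Mouhot, \emph{On measure solutions of the
Boltzmann equation, part I: moment production and stability estimates},
J. Differential Equations 252 (2012), 3305--3363; arXiv:1102.0373.

\bibitem{LM2} X. Lu and C. Mouhot, \emph{On measure solutions of the
Boltzmann equation, part II: rate of convergence to equilibrium}, J.
Differential Equations 258 (2015), 3742--3810.

\bibitem{MM} S. Mischler and C. Mouhot, \emph{Cooling process for
inelastic Boltzmann equations for hard spheres, part II: self-similar
solutions and tail behavior}, J. Stat. Phys. 124 (2006), 703--746.

\bibitem{MW} S. Mischler and B. Wennberg, \emph{On the spatially
homogeneous Boltzmann equation}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 16 (1999), 467--501.

\bibitem{M} C. Mouhot, \emph{Rate of convergence to equilibrium for the
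spatially homogeneous Boltzmann equation with hard potentials}, Comm.
Math. Phys. 261 (2006), 629--672.

\bibitem{PW} A. Pulvirenti and B. Wennberg, \emph{A Maxwellian lower
bound for solutions to the Boltzmann equation}, Comm. Math. Phys. 183
(1997), 145--160.

\bibitem{TAGP} M. Taskovi\'c, R. Alonso, I. M. Gamba and N. Pavlovi\'c,
\emph{On Mittag-Leffler moments for the Boltzmann equation for hard
potentials without cutoff}, SIAM J. Math. Anal. 50 (2018), 834--869.

\bibitem{V} C. Villani, \emph{A review of mathematical topics in
collisional kinetic theory}, Handbook of Mathematical Fluid Dynamics,
Vol. I, North-Holland, 2002, 71--305.

\bibitem{WL} Q. Wang and Z. Li, \emph{The strong Cercignani inequality
for the Boltzmann equation with and without exponential moments},
arXiv:2612.30248.

\bibitem{W} B. Wennberg, \emph{Entropy dissipation and moment production
for the Boltzmann equation}, J. Stat. Phys. 86 (1997), 1053--1066.

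\bibitem{ZM} R. M. Ziff and E. D. McGrady, \emph{The kinetics of cluster
fragmentation and depolymerisation}, J. Phys. A 18 (1985), 3027--3037.

\end{thebibliography}

\end{document}
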